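\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\veps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\tv}{\mathsf{TV}}
\newcommand{\bo}{\mathbf{o}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Unif}{Unif}

\title{Sampling and Integration on Symmetric Spaces\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
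We consider sampling and integration of geodesically logconcave functions on a
Riemannian symmetric space, given only function values. Outside constant
curvature, earlier algorithms take time polynomial in the aspect ratio of the
input, and there is no affine map with which to round it. We give algorithms
that are polynomial in the dimension and in the \emph{logarithm} of the aspect
ratio whenever the weighted Ricci curvature is nonnegative. In particular, the
Dyer--Frieze--Kannan theorem extends to geodesically convex bodies in compact
symmetric spaces. The sampler combines exponential lifting with a proximal
sampler whose forward step adapts to the local shape of the body.
\end{abstract}

\tableofcontents

\section{Introduction}

A convex body in $\R^n$ that lies between balls of radii $\rho$ and $R$ can be
sampled, and its volume approximated, in time polynomial in $n$ and
$\log(R/\rho)$ \cite{DFK91}. The same holds for logconcave functions
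\cite{LV07}. The logarithm is what makes these algorithms polynomial in the
length of the input.

Many distributions of interest live on curved spaces, such as unitary groups,
Grassmannians and the cone of positive definite matrices. These are all
\emph{symmetric spaces}, and the natural notion of convexity on them is
convexity along geodesics. Convex sets can be arbitrarily thin here as well: a
tube around a geodesic segment of positive definite matrices is one example. We
first fix the model and then describe what is known.

\paragraph{Model and problems.}
Let $M$ be a simply connected Riemannian symmetric space of dimension $n\ge2$,
scaled so that its sectional curvatures lie in $[-1,1]$. We work in a closed
ball $B(x_0,R)$. The radius is arbitrary if $M$ has nonpositive curvature, and
otherwise we require $R<\pi/2$, the usual convexity radius. Two points $y,z$ of
the ball are then joined by a unique minimizing geodesic $t\mapsto[y,z]_t$,
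$t\in[0,1]$, and it stays in the ball. Convexity of sets and functions refers to
these geodesics.

We have an evaluation oracle for a lower semicontinuous convex function
$V:B(x_0,R)\to\R\cup\{\infty\}$, and we know $x_0$, $R$ and $\rho\le R$ such that
\begin{equation}\label{eq:ground}
V\le\min V+10n\quad\text{on }B(x_0,\rho).
\end{equation}
This is the ground-set condition of Kook and Vempala \cite{KV24}. If $V$ is zero
on a convex body $K$ and infinite elsewhere, it says that
$B(x_0,\rho)\subset K$, and the oracle is a membership oracle. We also know a
number $\kappa\ge0$ such that, for some $\alpha\ge0$,
\begin{equation}\label{eq:kappa}
V\text{ is $\alpha$-strongly convex}\qquad\text{and}\qquad\Ric\ge-(\alpha+\kappa).
\end{equation}
In other words, $-\kappa$ is a lower bound on the weighted Ricci curvature. One
can always take $\kappa=n$, and if $M$ is compact one can take $\kappa=0$.

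The two problems are to sample from $\pi\propto e^{-V}\,d\vol$ and to estimate
$\int e^{-V}\,d\vol$. We count queries and operations on real numbers.
Operations include elementary functions, uniform random numbers, and the
Riemannian maps $\exp$, $\log$ and their differentials in orthonormal frames. On
the classical matrix spaces these maps are computed by spectral decompositions.

\paragraph{Complexity of sampling on manifolds.}
The closest earlier work is that of Goyal and Shetty \cite{GS19}. They showed
that the geodesic walk samples a convex body in nonnegative sectional curvature
in time polynomial in the dimension and in $R/\rho$. For smooth potentials there
are guarantees for Riemannian Langevin algorithms \cite{GV22,CZS22} and for a
Riemannian proximal sampler \cite{GBM25}, whose cost grows polynomially with
Lipschitz or smoothness constants. One could also pass to a chart and use the
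nonconvex sampler of Vempala and Wibisono \cite{VW26}. Its cost depends
polynomially on the Poincar\'e constant and the volume growth rate of the set,
and these again reflect its aspect ratio. For thin bodies, all these bounds are
exponential in the input length.

\paragraph{Rounding.}
In $\R^n$ the dependence on $R/\rho$ is removed by an affine change of
variables, and the query complexity of finding an isotropic one is now known up
to logarithms \cite{LPST26}. In constant curvature, a projective chart sends
geodesics to lines and makes such maps available. By Beltrami's theorem no other
manifold has such a chart. Criscitiello, Mart\'inez-Rubio and Boumal
\cite{CMB23} single out the absence of affine maps, and of a way to carry
ellipsoids between tangent spaces, as obstacles for algorithms on manifolds.

This leaves the following question: \emph{can geodesically logconcave functions
be sampled and integrated in polynomial time when the curvature is not constant?}

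\subsection{Results}

We answer the question affirmatively on symmetric spaces, under the curvature
condition that gives Euclidean-type isoperimetry. To our knowledge, these are
the first bounds for either problem outside constant curvature that are
polylogarithmic in the aspect ratio.

\paragraph{Result 1: Sampling.}
The sampler needs no warm start, no smoothness and no gradients.

\begin{thm}\label{thm:sampling}
Under \eqref{eq:ground} and \eqref{eq:kappa}, there is an algorithm that, given
$\veps\in(0,1/2)$, returns a point whose law is within $\veps$ of $\pi$ in total
variation. Its expected number of queries and operations is
\[
e^{O(\kappa R^2)}\,\poly\Bigl(n,\,R,\,\log\frac{R}{\rho\veps}\Bigr).
\]
The polynomial and the implied constant do not depend on $M$.
\end{thm}

The first factor is $O(1)$ in each of the following cases:
\begin{itemize}
\item $M$ is compact, or more generally has nonnegative curvature, and $V$ is arbitrary;
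\item $M$ and $V$ are arbitrary, and $R=O(n^{-1/2})$;
\item $M$ is the space of real $d\times d$ positive definite matrices with the
trace metric, where $\Ric\ge-d/4$, and $V$ is $(d/4)$-strongly convex.
\end{itemize}
For convex bodies in nonnegatively curved symmetric spaces, the theorem improves
the dependence on $R/\rho$ in \cite{GS19} exponentially.

\paragraph{Result 2: Integration and volume.}
Annealing turns the sampler into an integration algorithm.

\begin{thm}\label{thm:integration}
Under \eqref{eq:ground} and \eqref{eq:kappa}, there is an algorithm that, given
$\veps\in(0,1/2)$, estimates $\int e^{-V}\,d\vol$ within a factor $1\pm\veps$
with probability at least $3/4$. Its expected number of queries and operations
is $\veps^{-2}e^{O(\kappa R^2)}\poly(n,R,\log\frac{R}{\rho\veps})$.
\end{thm}

Thus the volume of a convex body $B(x_0,\rho)\subset K\subset B(x_0,R)$ in a
compact $M$ has a fully polynomial randomized approximation scheme in the
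membership model. The degrees of our polynomials are large and we have not
optimized them. We do not treat bit complexity or non-symmetric manifolds.

\subsection{Techniques and background}

\paragraph{Exponential lifting.}
Our starting point is the method of Kook and Vempala \cite{KV24}. They replace
$e^{-V}$ by an exponential density on the epigraph of $V$. On it they run the
proximal sampler \cite{LST21,CCSW22} in its In-and-Out form \cite{KVZ24}: add
noise to the current point, then draw from the posterior by rejection. This
suits our setting for two reasons. First, $M$ usually has no nonconstant affine
function, whereas $M\times\R$ is again symmetric and its height is affine. All
the irregularity of $V$ is therefore moved into one convex body. Second, a step
of this kind preserves the target for \emph{any} noise with a known likelihood,
so we are free to design the noise.

\paragraph{Rounding in every tangent space.}
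We do not round the body $K$ globally. At each $x\in K$ we consider the norm
whose unit ball is the symmetric convex hull of $\log_xK$. Geodesic
interpolation is analytic and keeps points in $K$. By Markov's inequality for
polynomials, the curvature tensor then has size $O(\log^6(1/\rho))$ \emph{in
this norm}, however thin $K$ is. We deduce that Riemannian halfspaces are almost
flat near $x$ in the same norm. The shallow-cut rounding algorithm of
\cite{GLS88} then finds an ellipsoid $E_x$ that approximates $\log_xK$ within a
polynomial factor (\S\ref{sec:rounding}).

\paragraph{A forward step by pursuit.}
It is tempting to take steps in $E_x$ with a Metropolis filter, as in the Dikin
walk \cite{KN12}. But $E_x$ is only the output of an algorithm. At nearby points
the ellipsoids may have exponentially different volumes, and we have no control
of the acceptance probability.

We avoid comparing them. In our forward step, a pursuer starts at a fixed point
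$p$ and follows the geodesic from $p$ to the current point $y$. It sees only
noisy observations, with noise shaped by the ellipsoid at \emph{its own}
position. The pursuer ends close to $y$, so its last ellipsoid fits $K$ near
$y$. Every ellipsoid used is a function of the earlier observations, so the
likelihood is explicit. Conditioning on a sequence of adaptive observations is
in the spirit of localization schemes \cite{CE22}. Mixing follows from Klartag's
needle decomposition \cite{Kla17}. As in \cite{KVZ24,KV24}, the cost of
rejection is governed by the growth of a weighted volume under a small
enlargement (\S\ref{sec:exp}).

\subsection{Preliminaries}

We use standard facts on symmetric spaces from \cite{Hel78,ChE75}. Write
$|\cdot|$ for the Riemannian norm. For $x\in M$, the Lie algebra of the isometry
group splits as $\mathfrak k\oplus\mathfrak p$ with $\mathfrak p=T_xM$, and
$\exp_xu=e^u\cdot x$. The bracket $[u,[v,w]]$ on $\mathfrak p$ is the curvature
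tensor up to sign and order of arguments. It is preserved by parallel transport,
and $|[u,[v,w]]|\le2|u||v||w|$. We identify tangent spaces along a geodesic by
parallel transport. If $\mathsf s_y$ is the geodesic symmetry at $y$, the map
$\iota(y)=\mathsf s_y\mathsf s_x$ satisfies
\begin{equation}\label{eq:cartan}
\iota(e^ue^v\cdot x)=e^ue^{2v}e^u\qquad(u,v\in\mathfrak p).
\end{equation}

The operator $S_w=\ad_w^2|_{\mathfrak p}$ is symmetric, with eigenvalues in
$[-|w|^2,|w|^2]$, and $d(\exp_x)_w=\sinh\sqrt{S_w}/\sqrt{S_w}$. We denote the
determinant of this differential by $J(w)$. For $|w|\le1$ and $|\tau|\le1$, let
\begin{equation}\label{eq:fourier}
F_\tau(w):=\frac{\sqrt{S_w}\cosh(\tau\sqrt{S_w})}{\sinh\sqrt{S_w}}
=I+2\sum_{k\ge1}(-1)^k\cos(\pi k\tau)\,S_w(S_w+\pi^2k^2)^{-1},
\end{equation}
where the second expression is the Fourier series in $\tau$. Then $F_0(w)$ is
the inverse of $d(\exp_x)_w$, and $F_1(w)$ is the Hessian at $x$ of
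$\frac12d(\cdot,\exp_xw)^2$. Hence the change of base point
$\Theta_v(w):=\log_{\exp_xv}(\exp_xw)$ satisfies
\begin{equation}\label{eq:ode}
\tfrac{d}{ds}\Theta_{sv}(w)=-F_1\bigl(\Theta_{sv}(w)\bigr)\,v.
\end{equation}

Let $r=c_0/\sqrt n$ for a small universal constant $c_0$. We use two local facts.
\begin{itemize}
\item[(G1)] On vectors of length at most $10r$, the map $\exp_x$ is
$2$-bi-Lipschitz, $\frac12\le J\le2$, and $|\Theta_v(w)-(w-v)|\le(|v|+|w|)^2$.
\item[(G2)] If $K$ is compact and convex with diameter at most $r$, and
$0<d(z,K)\le r$, then some unit vector $g\in T_zM$ has $\inner{g,\log_zy}\le0$
for all $y\in K$.
\end{itemize}
The first follows from the formulas above. For the second, let $q\in K$ be
nearest to $z$. Along the geodesic from $q$ to $z$, the convex function
$d(y,\cdot)^2$ has nonnegative derivative at $q$, hence also at $z$. So the
direction of $-\log_zq$ works.

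The notation $\lesssim$ and $O(\cdot)$ hides universal constants. Ellipsoids are
centered at the origin. Other cited results are stated in Appendix~\ref{app}.

\section{Rounding in tangent spaces}\label{sec:rounding}

In this section and the next we study small bodies. In \S\ref{sec:general} the
results will be applied with $M\times\R$ in place of $M$.

\begin{assumption}\label{ass}
$K\subset M$ is compact and convex, has diameter at most $r$, contains a known
ball $B(p,\rho)$, and is given by a membership oracle.
\end{assumption}

For $x\in K$, define
\[
D_x=\log_xK,\qquad P_x=\conv D_x,\qquad C_x=\conv(D_x\cup-D_x).
\]
Let $\norm\cdot_x$ be the norm with unit ball $C_x$. We use the same symbol for
its operator norm, write $\norm\cdot_*$ for its dual norm, and drop $x$ when it
is fixed. The set $D_x$ is star-shaped about $0$ and contains the Euclidean ball
$B(\log_xp,\rho/2)$. In particular, $|u|/r\le\norm u\le2|u|/\rho$.

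We prove the following, and then deduce an interior cone condition
(Lemma~\ref{lem:cone}).

\begin{prop}\label{prop:round}
Under Assumption~\ref{ass}, there is a deterministic algorithm that, given
$x\in K$, finds in time $\poly(n,\log\frac1\rho)$ a vector $c_x$ and an
ellipsoid $E_x$ in $T_xM$ such that
\[
C_x\subset E_x\subset\beta C_x\quad\text{and}\quad c_x+\beta^{-1}E_x\subset P_x,
\qquad\text{where }\beta=\poly(n,\log\tfrac1\rho).
\]
\end{prop}

\subsection{Curvature in the norm of the body}

\begin{lem}\label{lem:markov}
For $\Lambda$ a large enough universal multiple of $\log^6(1/\rho)$, the
following hold at every $x\in K$.
\begin{enumerate}
\item[(a)] For $y_1,y_2,y_3\in K$, the map
$(a,b)\mapsto\log_x[y_1,[y_2,y_3]_b]_a$ on $[0,1]^2$ is $\Lambda$-Lipschitz in
each variable with respect to $\norm\cdot$.
\item[(b)] $\norm{[u,[v,w]]}\le\Lambda\norm u\norm v\norm w$ for all $u,v,w\in T_xM$.
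\item[(c)] $\norm{F_0(tw)-I}\le\Lambda t^2$ for $w\in D$ and $t\in[0,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $u,v,w\in D$ and define on $[0,1]^5$
\[
\Phi(s_1,s_2,s_3,a,b)=\log_x\bigl[\exp_xs_1u,\,[\exp_xs_2v,\exp_xs_3w]_b\bigr]_a.
\]
Convexity of $K$ gives $\norm\Phi\le1$. We claim that all partial derivatives of
$\Phi$ of order at most three have norm $O(\log^6(1/\rho))$.

Let $X*Y=\log(e^Xe^Y)$ be the Baker--Campbell--Hausdorff series. By
\eqref{eq:cartan}, $\iota$ sends geodesics to translates of one-parameter
subgroups. So for $u',v'$ near $0$,
\[
2\log_x[\exp_xu',\exp_xv']_a=(2u')*\bigl(a\,((-2u')*(2v'))\bigr).
\]
Applying this twice expands $\Phi$, for small $s_i$, as a Lie series
$\sum_k\Phi_k$ in the letters $s_1u,s_2v,s_3w$. The term $\Phi_k$ with $k$
letters has degree at most $k$ in each of the five variables. We may discard
even $k$, since those terms lie in $\mathfrak k$.

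As a series in noncommuting letters, $X*Y$ is majorized by $-\log(2-e^{X+Y})$.
Composing majorants shows that the coefficients of the words of length $k$ in
our series have absolute sum at most $C_0^k$, for a universal $C_0$ and all
$a,b\in[0,1]$. By the Dynkin--Specht--Wever lemma, each word may be replaced by
$1/k$ times the corresponding nested bracket. Hence
$|\Phi_k|\le(2C_0r)^k\le2^{-k}$ on $[0,1]^5$ if $c_0$ is small. Both $\Phi$ and
the series are real analytic in $(s_1,s_2,s_3)$, so they agree on $[0,1]^5$.

Choose $\ell=O(\log(1/\rho))$ with $\sum_{k>\ell}(2/\rho)2^{-k}(2k^2)^3\le1$. By
Markov's inequality (Lemma~\ref{lem:markovineq}), the tail $\sum_{k>\ell}\Phi_k$
and its derivatives of order at most three have norm at most $1$. The polynomial
$\sum_{k\le\ell}\Phi_k$ therefore has norm at most $2$, and its derivatives of
order at most three have norm at most $2(2\ell^2)^3$. This proves the claim, and
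with it (a).

The Jacobi field along $t\mapsto\exp_xtw'$ with values $u$ and $0$ at the two
ends is $\sinh((1-t)\sqrt{S_{w'}})\,(\sinh\sqrt{S_{w'}})^{-1}u$. Evaluating it
at $t=1/2$ and applying $F_0(w'/2)$ gives
\[
\partial_{s_1}\Phi(0,s_2,s_3,\tfrac12,b)=\tfrac12F_0(w')u,
\qquad w'=\log_x[\exp_xs_2v,\exp_xs_3w]_b.
\]
Note that $F_0(w')=I-S_{w'}/6+O(|w'|^4)$. For $b=1$ we have $w'=s_3w$, so the
claim bounds the second derivative of $t\mapsto F_0(tw)u$ for all $u\in D$. This
gives (c). For $b=1/2$ we have $w'=(s_2v+s_3w)/2$ up to higher order, so
\[
\partial_{s_1}\partial_{s_2}\partial_{s_3}\Phi(0,0,0,\tfrac12,\tfrac12)
=-\tfrac1{48}A(v,w)u,\qquad A(v,w):=\ad_v\ad_w+\ad_w\ad_v.
\]
The Jacobi identity gives $3[v,[w,u]]=A(v,w)u-A(v,u)w$. Thus the triple bracket
has norm $O(\log^6(1/\rho))$ on $D^3$, and (b) follows by trilinearity.
\end{proof}

Part (b) alone bounds the operators $F_\tau(w)$ only exponentially in
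$\sqrt\Lambda$. We obtain a polynomial bound by recovering the resolvent of
$S_w$ from part (c). Let $\mathcal G=D+(4\Lambda^2)^{-1}C$.

\begin{lem}\label{lem:resolvent}
For $w,w'\in\mathcal G$ and $|\tau|\le1$, we have $\norm{F_\tau(w)}\lesssim\Lambda$
and $\norm{F_\tau(w)-F_\tau(w')}\lesssim\Lambda^3\norm{w-w'}$.
\end{lem}

\begin{proof}
First let $w\in D$. Put $G(t)=t^2S_w(t^2S_w+\pi^2)^{-1}$ and
$\Sigma(t)=\sum_{k\ge1}G(t/k)$ for $t\in(0,1]$. Since $G(t)/t^2$ is bounded, all
series below converge absolutely. By \eqref{eq:fourier},
$\frac12(I-F_0(tw))=\Sigma(t)-2\Sigma(t/2)$. Telescoping and M\"obius inversion give
\[
\Sigma(t)=\sum_{j\ge0}2^{j-1}\bigl(I-F_0(2^{-j}tw)\bigr),\qquad
G(t)=\sum_{k\ge1}\mu(k)\,\Sigma(t/k),
\]
where $\mu(k)\in\{0,\pm1\}$. By Lemma~\ref{lem:markov}(c),
$\norm{\Sigma(t)}\le\Lambda t^2$ and so $\norm{G(t)}\le2\Lambda t^2$. Therefore
$Y_k(w):=(I+S_w/\pi^2k^2)^{-1}=I-G(1/k)$ satisfies
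$\norm{I-Y_k(w)}\le2\Lambda/k^2$ and $\norm{Y_k(w)}\le3\Lambda$.

For $w,w'\in\mathcal G$, Lemma~\ref{lem:markov}(b) gives
$\norm{S_w-S_{w'}}\le4\Lambda\norm{w-w'}$. A Neumann series around a nearby
point of $D$ shows that $\norm{Y_k}\le6\Lambda$ on $\mathcal G$. The resolvent
identity then gives
\[
\norm{Y_k(w)-Y_k(w')}=\frac{\norm{Y_k(w)(S_{w'}-S_w)Y_k(w')}}{\pi^2k^2}
\lesssim\frac{\Lambda^3}{k^2}\norm{w-w'}.
\]
In particular $\norm{I-Y_k}\lesssim\Lambda/k^2$ on $\mathcal G$. Both claims
follow by summing \eqref{eq:fourier}.
\end{proof}

From now on, $\Gamma$ is a large enough universal multiple of $\Lambda^3$.

\begin{lem}[Change of base point]\label{lem:base}
Let $\norm v\le1/\Gamma$ and $w\in D+\Gamma^{-1}C$. Then
$\Theta_{sv}(w)\in\mathcal G$ for $s\in[0,1]$, and
\[
\norm{\Theta_v(w)-w}\le\Gamma\norm v,\qquad
\norm{\Theta_v(w)-(w-v)}\le\Gamma\norm v\norm{w-v}.
\]
In particular, if $y=\exp_xv\in K$, then $D_y$ and $D_x$ are within Hausdorff
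distance $\Gamma\norm v_x$ in $\norm\cdot_x$.
\end{lem}

\begin{proof}
Let $w_s=\Theta_{sv}(w)$. By \eqref{eq:ode} and Lemma~\ref{lem:resolvent}, its
speed is $O(\Lambda\norm v)$ while it is in $\mathcal G$. Since
$1/\Gamma+O(\Lambda/\Gamma)<(4\Lambda^2)^{-1}$, it stays in $\mathcal G$, and the
first bound follows. Next let $e_s=w_s-(1-s)v$. We have $(1-s)v\in\mathcal G$
and $F_1((1-s)v)v=v$, so
\[
\norm{e_s'}=\norm{(F_1(w_s)-F_1((1-s)v))v}\lesssim\Lambda^3\norm v\norm{e_s}.
\]
Gr\"onwall's inequality gives the second bound. Finally, $D_y=\Theta_v(D_x)$.
\end{proof}

The next lemma says that Riemannian halfspaces are nearly flat around $x$. What
matters is that the error is relative to the differential at $x$, although the
halfspace is based at another point.

\begin{lem}[Flatness of halfspaces]\label{lem:half}
Let $z=\exp_xw$ with $w\in D$, and let $g\in T_zM$. Put
$\phi(y)=\inner{g,\log_zy}$ and $\xi=d\phi_x$. For $\norm v\le1/\Gamma$,
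\[
|\phi(\exp_xv)-\xi(v-w)|\le\Gamma\norm v^2\norm\xi_*.
\]
\end{lem}

\begin{proof}
We first compute the Hessian of $\phi$ at $x$, using only $|w|\le1$. For
$u\in\mathfrak p$, let $Z(s)=2\log_x(e^{-w}e^{su}\cdot x)$. The isometry $e^{-w}$
maps $z$ to $x$, so $\phi(\exp_xsu)=\frac12\inner{\tilde g,Z(s)}$, where
$\tilde g$ is the image of $g$. By \eqref{eq:cartan}, $W=e^{\ad_w}Z$ satisfies
$e^W=e^{2su}e^{-2w}$, and $W(0)=-2w$. The formula for the derivative of the
exponential gives
\[
\int_0^1e^{t\ad_W}W'\,dt=2u .
\]
At $s=0$ we have $\int_0^1e^{t\ad_W}e^{\ad_w}\,dt=F_0(w)^{-1}$ on $\mathfrak p$.
Hence $Z'(0)=2F_0(w)u$, and $\xi=\inner{\tilde g,F_0(w)\,\cdot\,}$. We
differentiate once more, using
$\frac d{ds}e^{t\ad_W}=\ad\bigl(\int_0^te^{t'\ad_W}W'\,dt'\bigr)e^{t\ad_W}$. This gives
\[
\nabla^2\phi_x(u,u)=\xi(\mathsf T_w(u)),\qquad
\mathsf T_w(u):=\tfrac12F_0(w)^{-1}Z''(0)=-2\int_0^1\!\!\int_0^t[X_{t'},X_t]\,dt'\,dt,
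\]
where
\[
X_t=e^{(1-2t)\ad_w}F_0(w)u=F_{1-2t}(w)u+\Bigl[w,\int_0^{1-2t}F_\tau(w)u\,d\tau\Bigr].
\]
The first summand of $X_t$ lies in $\mathfrak p$ and the second in
$\mathfrak k$. Since $\mathsf T_w(u)\in\mathfrak p$, only the mixed terms of
$[X_{t'},X_t]$ contribute. Each is a triple bracket of $w$ and two vectors that,
for $w\in\mathcal G$, have norm $O(\Lambda\norm u)$. By
Lemma~\ref{lem:markov}(b), $\norm{\mathsf T_w(u)}\lesssim\Lambda^3\norm u^2$ for
all $w\in\mathcal G$.

Now let $\xi_s$ be the differential of $\phi$ at $\exp_xsv$. The triple bracket
is parallel, so the same Hessian formula holds at that point, with
$\Theta_{sv}(w)\in\mathcal G$ in place of $w$. By polarization,
$\norm{\xi_s'}_*\lesssim\Lambda^3\norm v\norm{\xi_s}_*$, and so
$\norm{\xi_s-\xi}_*\le\Gamma\norm v\norm\xi_*$ for $s\in[0,1]$. Also
$\phi(\exp_xsw)=(1-s)\phi(x)$, which gives $\phi(x)=-\xi(w)$. The lemma follows
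from $\phi(\exp_xv)=\phi(x)+\int_0^1\xi_s(v)\,ds$.
\end{proof}

\subsection{Rounding with a membership oracle}

\paragraph{Approximate separation.}
The set $D_x$ need not be convex. Still, a point outside it can be approximately
separated from a small copy of its convex hull.

\begin{lem}\label{lem:cut}
Given $x\in K$, $v\notin D_x$ and $0<s\le1/\Gamma$, one can deterministically
find, in time $\poly(n,\log\frac1{\rho s})$, a linear functional $\xi\ne0$ with
\[
\xi(su)\le\xi(v)+2\Gamma s^2\norm\xi_*\qquad\text{for all }u\in P_x.
\]
\end{lem}

\begin{proof}
If $|v|>r$, take $\xi=\inner{v,\cdot}$. Otherwise let $\epsilon=\rho s^2/12$, and
let $\sigma>0$ be a small number fixed below. By bisection, find $t\in[0,1]$ with
$z=\exp_xtv\in K$ and $\exp_x((t+\sigma\epsilon)v)\notin K$. Regarding $v$ as a
vector at $z$, the latter point is $\exp_z(\sigma\epsilon v)$. Let
\[
Q=\conv\bigl(\sigma^{-1}D_z\cap B(0,1)\bigr).
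\]
As $D_z$ is star-shaped, $Q\supset D_z\supset B(a,\rho/2)$ for $a=\log_zp$.

Let $|u|\le1$. If $\exp_z\sigma u\in K$, then $u\in Q$. If not, (G2) at
$\exp_z\sigma u$ and (G1) give a unit vector $g'$ with
$\inner{g',u'-u}\le4\sigma$ for all $u'\in Q$, so $B(u,5\sigma)\not\subset Q$.
We thus have a weak membership oracle for $Q$ with tolerance $5\sigma$, and we
know that $B(\epsilon v,5\sigma)\not\subset Q$.

Put $\lambda=\epsilon^2/4$ and apply Lemma~\ref{lem:gls} to the point
$u_0=\epsilon v+\lambda(\epsilon v-a)$ with accuracy $\zeta=\lambda\rho/4$. The
tolerance required there depends only on $n,\rho,\zeta$. We may therefore fix
$\sigma\le\zeta/10$ that meets it, with
$\log(1/\sigma)=\poly(n,\log\frac1{\rho s})$. If $u_0$ were within $\zeta$ of
$Q$, then by convexity $Q$ would contain the ball of radius $\zeta/2$ around
$\epsilon v=(u_0+\lambda a)/(1+\lambda)$, which it does not. So we obtain a unit
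vector $g\in T_zM$ with
\[
\inner{g,u}\le\inner{g,u_0}+\zeta\le\epsilon\inner{g,v}+\epsilon^2\qquad\text{for all }u\in Q.
\]

Let $\phi=\inner{g,\log_z\cdot}$ and $\xi=d\phi_x$. Since $D_z\subset Q$, we have
$\phi\le2\epsilon$ on $K$. Since $0\in Q$, we have
$\xi(v)=\inner{g,v}\ge-\epsilon$. For $u\in D_x$ the point $\exp_xsu$ lies in
$K$, so Lemma~\ref{lem:half} gives
\[
\xi(su)\le t\,\xi(v)+2\epsilon+\Gamma s^2\norm\xi_*\le\xi(v)+3\epsilon+\Gamma s^2\norm\xi_*.
\]
By (G1), $|\xi|\ge1/2$, so $\norm\xi_*\ge\rho/4$ and $3\epsilon\le s^2\norm\xi_*$.
The inequality extends to $P_x$ by linearity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Let $s=1/(32n\Gamma)$. We maintain $c+E\supset sP_x$, starting from the unit
ball. Let $e_1,\dots,e_n$ be the semi-axes of $E$, and test whether the points
$c\pm e_i/(8n)$ lie in $D_x$. If one does not, apply Lemma~\ref{lem:cut} to it.
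From $sC_x\subset sP_x-sP_x\subset2E$ we get $s\norm\xi_*\le2\max_E\xi$. Hence
every $u\in sP_x$ satisfies
\[
\xi(u-c)\le\Bigl(\frac1{8n}+4\Gamma s\Bigr)\max_E\xi=\frac1{4n}\max_E\xi.
\]
Lemma~\ref{lem:shallow} then reduces $\vol E$ by a factor $e^{-\Omega(1/n)}$.
As $sP_x$ contains a ball of radius $s\rho/2$, this happens
$O(n^2\log\frac1{s\rho})$ times. When all tests succeed,
$c+E/(8n^{3/2})\subset P_x$. We return $c_x=c$ and $E_x=2E/s$, and set
$\beta=16n^{3/2}/s$. The remaining inclusion holds because
$\beta^{-1}E_x\subset\frac12(P_x-P_x)\subset C_x$.
\end{proof}

\paragraph{An interior cone.}
The directions near $c_x$ point into $K$ from every point of $K$ near $x$. Let
$\delta=1/(16\beta\Gamma)$.

\begin{lem}\label{lem:cone}
Let $x,y\in K$ and $v=\log_xy$, with $\norm v_x\le\delta$. Let
$y'=\exp_x(v+se)$, where $0<s\le\delta$ and $e\in c_x+(2\beta)^{-1}E_x$. Then
$y'=[y,y'']_{s/\delta}$ for some $y''\in K$. In particular $y'\in K$. Moreover,
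$\norm{\log_{y'}y}_{y'}\le2s$.
\end{lem}

\begin{proof}
Write $\log_yy'=su$. Since $e\in P_x$, we have $\norm{v+se}_x\le2\delta$, and
Lemma~\ref{lem:base} applies. It gives $\norm{u-e}_x\le1/(16\beta)$ and
$C_y\subset\frac32C_x$, as well as
\[
e+\tfrac1{2\beta}C_x\subset P_x\subset P_y+\tfrac1{16\beta}C_x.
\]
Comparing support functions, we get $u+\frac3{8\beta}C_x\subset P_y$, and hence
$u+\frac1{4\beta}C_y\subset P_y$. Suppose that $\delta u\notin D_y$. Then
Lemma~\ref{lem:cut} at $y$, with scale $\delta$, gives $\xi\ne0$ with
$\frac{\delta}{4\beta}\norm\xi_*\le2\Gamma\delta^2\norm\xi_*$. This contradicts
the choice of $\delta$, so we may take $y''=\exp_y\delta u$.

Finally, $\norm{su}_y\le s\le1/(2\Gamma)$. Lemma~\ref{lem:base} at $y$ gives
$C_y\subset C_{y'}+\frac12C_y$, so $C_y\subset2C_{y'}$. The vector $\log_{y'}y$
is the parallel transport of $-su$, and the last claim follows.
\end{proof}

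\section{Sampling from exponential distributions}\label{sec:exp}

\begin{problem}\label{prob:exp}
Let $K$ satisfy Assumption~\ref{ass}. Let $h:M\to\R$ be a known function, affine
along geodesics, that varies by at most $H\ge1$ on $K$. What is the complexity
of sampling from $\nu\propto e^{-h}\mathbf 1_K\,d\vol$?
\end{problem}

\begin{thm}\label{thm:exp}
In the setting of Problem~\ref{prob:exp}, one can sample within $\veps$ of $\nu$
in total variation in expected time $\poly(n,H,\log\frac1{\rho\veps})$.
\end{thm}

\subsection{Proximal sampler with pursuit}

Set
\[
m=\Bigl\lceil\frac{2\Lambda}\delta\Bigr\rceil,\qquad
\eta=\frac\delta{8\beta},\qquad
\theta=\frac{\delta\eta}{nm\Lambda H},\qquad
\eta'=\frac\theta{2\beta}.
\]
These numbers and their inverses are at most $\poly(n,H,\log\frac1\rho)$. For
$y\in K$, write $y^{(j)}=[p,y]_{j/m}$. One iteration from $y$ has two steps.

\begin{itemize}
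\item {[Forward]} Let $q_0=p$. For $j=1,\dots,m$, draw and set
\[
o_j\sim\Unif\bigl(\log_{q_{j-1}}y^{(j)}+\eta E_{q_{j-1}}\bigr),\qquad
q_j=\exp_{q_{j-1}}\bigl(o_j+\tfrac\delta4c_{q_{j-1}}\bigr).
\]
Let $q=q_m$ and draw $o\sim\Unif(\log_qy+\eta'E_q)$.
\item {[Backward]} With $\bo=(o_1,\dots,o_m)$ and $\omega(v)=e^{-h(\exp_qv)}J(v)$, let
\[
A_\bo=\bigl\{z\in K:\ o_j-\log_{q_{j-1}}z^{(j)}\in\eta E_{q_{j-1}}\text{ for all }j\le m\bigr\}.
\]
Draw $v\sim\Unif(o+\eta'E_q)$. If $\exp_qv\in A_\bo$, accept it with probability
$\omega(v)/(12\,\omega(o))$. Repeat until a point is accepted, and move there.
\end{itemize}

\begin{lem}\label{lem:pursuit}
For every $y\in K$ and every outcome of the forward step, $q_j\in K$ and
$\norm{\log_{q_j}y^{(j)}}_{q_j}\le\delta/2$ for all $j$. Consequently
$\norm{\log_qz}_q\le\delta/2$ for all $z\in A_\bo$.
\end{lem}

\begin{proof}
The case $j=0$ is trivial. If the claim holds for $j-1$, then
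Lemma~\ref{lem:markov}(a) shows that $v=\log_{q_{j-1}}y^{(j)}$ has norm at most
$\delta/2+\Lambda/m\le\delta$. By construction,
$q_j=\exp_{q_{j-1}}(v+\frac\delta4e)$ with
$e\in c_{q_{j-1}}+(2\beta)^{-1}E_{q_{j-1}}$. Lemma~\ref{lem:cone} gives the claim
for $j$. For the last sentence, note that $\bo$ is a possible outcome from each
$z\in A_\bo$.
\end{proof}

So all the ellipsoids used are defined. Since $h\circ\exp_q$ is affine and
$\norm{dh_q}_*\le H\le1/\theta$, (G1) gives, for $v,v'\in C_q$,
\begin{equation}\label{eq:omega}
\norm{v-v'}_q\le\theta\quad\Longrightarrow\quad\omega(v)\le12\,\omega(v').
\end{equation}
As $\eta'E_q\subset\frac\theta2C_q$, the acceptance probability is at most one.

Each $q_j$ is a deterministic function of $o_1,\dots,o_j$. Hence, for
$y\sim\nu$, the triple $(y,\bo,o)$ has density
\begin{equation}\label{eq:joint}
\nu(y)\,\mathsf p(\bo)\,\mathbf 1_{A_\bo}(y)\,
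\frac{\mathbf 1[o-\log_qy\in\eta'E_q]}{\vol(\eta'E_q)},\qquad
\mathsf p(\bo):=\prod_{j=1}^m\frac1{\vol(\eta E_{q_{j-1}})}.
\end{equation}
Here each observation is integrated against Lebesgue measure on the tangent
space determined by the earlier ones. The backward step therefore draws exactly
from the conditional law of $y$ given $(\bo,o)$. We call such a kernel a
\emph{Gibbs kernel}. It is a conditional expectation composed with its adjoint,
so it is reversible with respect to $\nu$ and positive semidefinite.

\subsubsection{Convergence rate}

We use the conductance argument of \cite{LS93}, measuring distance relative to
the length of a chord.

\begin{lem}\label{lem:gap}
Let $\mu\propto e^{-U}d\vol$ be supported on a convex body $K$ of diameter at
most $\Delta$, where $U$ is $\alpha$-strongly convex and
$\Ric\ge-(\alpha+\kappa)$. Let $\mathcal P$ be a Gibbs kernel for $\mu$. Suppose that
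\[
\norm{\mathcal P_{[y,z]_b}-\mathcal P_{[y,z]_{b'}}}_\tv\le\tfrac12
\qquad\text{whenever }y,z\in K\text{ and }|b-b'|\le\lambda\le1.
\]
Then the spectral gap of $\mathcal P$ is $\Omega(\lambda^2e^{-\kappa\Delta^2})$.
\end{lem}

\begin{proof}
Let $S\subset K$ with $0<\mu(S)\le1/2$. Let
$S_1=\{y\in S:\mathcal P_y(K\setminus S)<\frac14\}$ and
$S_2=\{y\in K\setminus S:\mathcal P_y(S)<\frac14\}$, and let $S_3$ be the rest of
$K$. By reversibility, the flow out of $S$ is at least $\mu(S_3)/8$. If
$\min(\mu(S_1),\mu(S_2))\le\mu(S)/2$, then $\mu(S_3)\ge\mu(S)/2$.

Otherwise, apply Lemma~\ref{lem:needle} to
$f=\frac{d\mu}{d\vol}\bigl(\mathbf 1_{S_1}/\mu(S_1)-\mathbf 1_{S_2}/\mu(S_2)\bigr)$,
and multiply each needle by $\frac{d\mu}{d\vol}$. This writes $\mu$ as a mixture
of measures $\mu_I$ with $\mu_I(S_1)/\mu(S_1)=\mu_I(S_2)/\mu(S_2)$. A point
needle gives no mass to $S_1\cup S_2$. Any other $\mu_I$ lives on a geodesic
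segment of $K$, with arclength parameter $t\in[0,\Delta]$, and its density times
$e^{-\kappa t^2/2}$ is logconcave. The kernels at a point of $S_1$ and a point of
$S_2$ are more than $1/2$ apart. So on the segment these sets are separated by a
$\lambda$ fraction of its length, and Lemma~\ref{lem:oned} gives
\[
\mu_I(S_3)\ge\lambda e^{-\kappa\Delta^2/2}\min\bigl(\mu_I(S_1),\mu_I(S_2)\bigr).
\]
The minimum is attained by the same index on every needle. Integrating, we get
$\mu(S_3)\ge\lambda e^{-\kappa\Delta^2/2}\mu(S)/2$. The conductance is thus
$\Omega(\lambda e^{-\kappa\Delta^2/2})$. By Cheeger's inequality \cite{LaS88},
the gap is at least a constant times its square.
\end{proof}

\begin{lem}\label{lem:mix}
The pursuit sampler has spectral gap at least $1/\poly(n,H,\log\frac1\rho)$.
\end{lem}

\begin{proof}
Couple the forward steps from $[y,z]_b$ and $[y,z]_{b'}$ one observation at a
time. While the observations agree, both runs have the same pursuer $q_j$. By
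Lemma~\ref{lem:markov}(a), the centers of the next observation differ by a
vector in $\Lambda|b-b'|C_{q_j}\subset\Lambda|b-b'|E_{q_j}$. The uniform
distributions on an ellipsoid $E$ and on its translate by a vector in $tE$ are
within $nt$ in total variation. So the coupling fails with probability at most
$(m+1)n\Lambda|b-b'|/\eta'$. The backward step depends only on the observations.
Lemma~\ref{lem:gap} now applies with $\lambda=\eta'/(4mn\Lambda)$, $\alpha=0$,
$\kappa=n$ and $\Delta=r$, for which $\kappa\Delta^2\le1$.
\end{proof}

\subsubsection{Cost of the backward step}

\begin{lem}\label{lem:trials}
If $y\sim\nu$, the expected number of trials in the backward step is at most $400$.
\end{lem}

\begin{proof}
Let $Z=\int_Ke^{-h}d\vol$, and let $W(\bo,o)$ be the integral of $\omega$ over
$\log_qA_\bo\cap(o+\eta'E_q)$. By \eqref{eq:joint}, the pair $(\bo,o)$ has density
$\mathsf p(\bo)W/(Z\vol(\eta'E_q))$. Given this pair, a trial succeeds with
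probability $W/(12\,\omega(o)\vol(\eta'E_q))$. So the expected number of trials
is at most
\begin{equation}\label{eq:trials}
\frac{12}Z\int\mathsf p(\bo)\int_{\log_qA_\bo+\eta'E_q}\omega(o)\,do\,d\bo,
\end{equation}
where $\bo$ ranges over the possible outcomes of the forward step.

Define $A_\bo^+\subset K$ like $A_\bo$, with the same points $q_j$ but with
$\eta$ replaced by $(1+\frac1{nm})\eta$. We claim that
\[
\log_qA_\bo+\eta'E_q+\theta c_q\subset\log_qA_\bo^+.
\]
A vector on the left equals $\log_qy+\theta e$ with $y\in A_\bo$ and
$e\in c_q+(2\beta)^{-1}E_q$. By Lemmas~\ref{lem:pursuit} and~\ref{lem:cone}, its
image under $\exp_q$ is $z=[y,y'']_{\theta/\delta}$ for some $y''\in K$. By
Lemma~\ref{lem:markov}(a),
\[
\norm{\log_{q_{j-1}}z^{(j)}-\log_{q_{j-1}}y^{(j)}}_{q_{j-1}}
\le\frac{\Lambda\theta}\delta\le\frac\eta{nm}\qquad\text{for all }j.
\]
Hence $z\in A_\bo^+$, which proves the claim.

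By \eqref{eq:omega}, translation by $\theta c_q$ changes $\omega$ by a factor of
at most $12$. Thus \eqref{eq:trials} is at most
\[
144\int\mathsf p(\bo)\,\nu(A_\bo^+)\,d\bo
=144\iint\mathsf p(\bo)\,\mathbf 1_{A_\bo^+}(y)\,d\bo\,d\nu(y).
\]
For fixed $y$, integrate out $o_m,\dots,o_1$ in this order. Each contributes a
factor of at most $(1+\frac1{nm})^n$. The total is at most $144e\le400$.
\end{proof}

\subsection{Warm-start generation}

We grow the body from its inner ball. As in \cite{KVZ24,KV24}, we cap the number
of rejection trials.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $\rho_i=(1+\frac1{n+H})^i\rho/H$, and let $I=O((n+H)\log\frac H\rho)$ be the
first index with $\rho_I\ge r$. Each $K_i=K\cap B(p,\rho_i)$ satisfies
Assumption~\ref{ass} with inner radius $\rho_0$. Let $\nu_i$ be $\nu$ conditioned
on $K_i$, so that $\nu_I=\nu$. On the ball $K_0$ the function $h$ varies by at
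most $1$. So $\nu_0$ can be sampled exactly by rejection from a ball in $T_pM$,
with $O(1)$ expected trials.

For $t=\rho_{i-1}/\rho_i$ we have $t\log_pK_i\subset\log_pK_{i-1}$. By (G1) and a
change of variables,
\[
\nu(K_{i-1})\ge\tfrac14t^ne^{-(1-t)H}\nu(K_i)\ge\nu(K_i)/12.
\]
Thus $\nu_{i-1}\le12\,\nu_i$.

In phase $i=1,\dots,I$, we run $k$ iterations of the pursuit sampler for $\nu_i$.
First consider this process without a cap, and let $\gamma$ be the lower bound
on the gaps from Lemma~\ref{lem:mix}. If phase $i$ starts from $\nu_{i-1}$, its
law stays below $12\,\nu_i$, and it ends within $\epsilon_1=4(1-\gamma)^k$ of
$\nu_i$ in total variation. Adding the errors over phases, the output is within
$I\epsilon_1$ of $\nu$. Likewise, each iteration of phase $i$ starts within
$I\epsilon_1$ of a law below $12\,\nu_i$. By Lemma~\ref{lem:trials}, its number
of trials $\mathsf N$ satisfies
\[
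\mathbb E\min(\mathsf N,N)\le4800+NI\epsilon_1\qquad\text{for every }N.
\]

Take $N=\lceil10^4Ik/\veps\rceil$, and take
$k=O(\gamma^{-1}\log\frac I{\gamma\veps})$ so large that $NI\epsilon_1\le1$. The
algorithm stops and returns $p$ if some iteration reaches $N$ trials. By
Markov's inequality and a union bound, this has probability at most
$4801\,Ik/N\le\veps/2$. Also $I\epsilon_1\le1/N\le\veps/2$, so the total error is
at most $\veps$. Each of the $Ik$ iterations makes $m+1$ calls to
Proposition~\ref{prop:round} and $O(1)$ expected trials.
\end{proof}

\section{Sampling from logconcave distributions}\label{sec:general}

We now prove Theorem~\ref{thm:sampling}. If $R<1$, we multiply all distances by
$1/R$. This preserves $R/\rho$, $\kappa R^2$ and the curvature bounds, so we
assume $R\ge1$. Let $\bar r=c_0/(4\sqrt{n+1})$, and decrease $\rho$ if necessary
so that $\rho\le\bar r$. Normalize $V(x_0)=0$. By \eqref{eq:ground},
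\begin{equation}\label{eq:V}
V\ge-10n\ \text{ everywhere},\qquad V\le10n\ \text{ on }B(x_0,\rho).
\end{equation}

\subsection{Reduction to exponential distributions}

Since $J(w)\le e^{n|w|}$, we have $\vol B(x_0,R)\le2(Re^R/\rho)^n\vol B(x_0,\rho)$.
Let $T\ge20n$ be a large enough universal multiple of
$nR+n\log\frac1\rho+\log\frac1\veps$, and let $\bar\pi$ have density proportional to
\[
\bar f=(e^{-V}-e^{-T})_+.
\]
The mass removed is at most $e^{-T}\vol B(x_0,R)$. So \eqref{eq:V} gives
$\norm{\bar\pi-\pi}_\tv\le\veps$. It also shows that the uniform distribution on
$B(x_0,\rho)$ has density at most $e^{O(T)}$ with respect to $\bar\pi$. The
potential $-\log\bar f=V-\log(1-e^{V-T})$ is $V$ plus an increasing convex
function of $V$, so it is $\alpha$-strongly convex.

For $z\in M$, we apply the lifting of \cite{KV24} over a small ball:
\[
K_z=\bigl\{(x,t)\in M\times\R:\ x\in B(z,\bar r),\ \ V(x)\le Tt/\bar r\le T\bigr\},
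\qquad h(x,t)=Tt/\bar r.
\]
Here $V=\infty$ outside $B(x_0,R)$. The set $K_z$ is compact and convex, with
diameter at most $4\bar r$, and a membership query costs one evaluation of $V$.
The function $h$ is affine along geodesics and varies by at most $2T$ on $K_z$.
Integrating out $t$ shows that the $M$-marginal of $e^{-h}\mathbf 1_{K_z}$ is
proportional to $\bar f\,\mathbf 1_{B(z,\bar r)}$. To apply
Theorem~\ref{thm:exp} in $M\times\R$, it remains to find an inner ball.

\begin{lem}\label{lem:inner}
Given $\zeta>0$ and $x$ with $V(x)\le T$ and $d(x,z)\le\bar r-\zeta$, one can
compute a ball in $K_z$ of radius $\zeta\rho e^{-R-1}/(16R)$.
\end{lem}

\begin{proof}
Let $w=\log_xx_0$, $\rho'=\rho e^{-R-1}$ and $s=\zeta/(4R)$. Let
$|w'-w|\le\rho'$. Then $|w'|$ is below the injectivity radius. Also
$\exp_xw'\in B(x_0,\rho)$, because $\exp_x$ is $e^{R+1}$-Lipschitz on vectors of
length at most $R+1$. By convexity,
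\[
V(\exp_xsw')\le(1-s)T+10ns\le(1-s/2)T.
\]
The points $\exp_xsw'$ lie in $B(x,\zeta)\subset B(z,\bar r)$, and by (G1) they
cover $B(\exp_xsw,s\rho'/2)$. Hence $K_z$ contains the ball of radius $s\rho'/4$
centered at $(\exp_xsw,(1-s/4)\bar r)$.
\end{proof}

\subsection{Final guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Start from the uniform distribution on $B(x_0,\rho)$. From a point $x$, draw
$z\sim\Unif B(x,\bar r)$, and then draw the next point from $\bar\pi$ conditioned
on $B(z,\bar r)$. All balls of one radius have the same volume, so this is a
Gibbs kernel for $\bar\pi$.

By (G1), the uniform distributions on $B(x,\bar r)$ and $B(x',\bar r)$ are within
$4n\,d(x,x')/\bar r$ in total variation. So Lemma~\ref{lem:gap} applies with
$\Delta=2R$ and $\lambda=\bar r/(16nR)$. The chain is therefore within $\veps$ of
$\bar\pi$ after
\[
k=O\bigl(n^3R^2e^{4\kappa R^2}\,T\bigr)
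\]
iterations.

We sample small balls exactly, by rejection from the tangent space. Let
$\zeta=\veps\bar r/(4nk)$. By (G1), $d(x,z)>\bar r-\zeta$ has probability at most
$\veps/k$, and in that case we stop and return $x$. Otherwise we run
Theorem~\ref{thm:exp} on $K_z$ with accuracy $\veps/k$ and the ball from
Lemma~\ref{lem:inner}, and keep the $M$-coordinate. This ball depends on $x$.
However, for every $x$ the law of the result is within $\veps/k$ of $\bar\pi$
conditioned on $B(z,\bar r)$.

The implemented chain can thus be coupled with the exact one, except with
probability $2\veps$. Its output is within $4\veps$ of $\pi$, and we rescale
$\veps$. Each of the $k$ iterations takes expected time
$\poly(n,T,R,\log\frac k{\rho\veps})$, which gives the stated bound.
\end{proof}

The factor $e^{O(\kappa R^2)}$ comes only from the number of outer iterations,
that is, from the isoperimetry of the target at the scale $\bar r$.

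\section{Application: Integration and volume}

We use the telescoping product of \cite{DFK91} over concentric balls, and keep
the normalizations of \S\ref{sec:general}. They change the integral by known factors.

\begin{proof}[Proof of Theorem~\ref{thm:integration}]
Let $\rho_0=\veps\rho/(100n)$ and $\rho_i=\min\{R,(1+\frac1{12nR})^i\rho_0\}$.
Then $\rho_I=R$ for some $I=O(nR\log\frac{nR}{\rho\veps})$. Let
$Z_i=\int_{B(x_0,\rho_i)}e^{-V}d\vol$.

By \eqref{eq:V} and convexity along geodesics through $x_0$, we have
$|V|\le\veps/10$ on $B(x_0,\rho_0)$. There also $|J-1|\le n\rho_0^2$. So the
volume of a Euclidean ball of radius $\rho_0$ approximates $Z_0$ within a factor
$1\pm\veps/4$.

Next let $t=\rho_{i-1}/\rho_i$ and $|u|\le\rho_i$. By convexity and \eqref{eq:V},
\[
V(\exp_{x_0}tu)\le t\,V(\exp_{x_0}u)\le V(\exp_{x_0}u)+10n(1-t).
\]
The function $\log(\sinh s/s)$ is $1$-Lipschitz, and $\sin s/s$ decreases on
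$[0,\pi]$. Hence $J(tu)\ge e^{-nR(1-t)}J(u)$, and a change of variables gives
\[
Z_{i-1}\ge t^ne^{-(10n+nR)(1-t)}Z_i\ge Z_i/e.
\]

The restriction of $V$ to $B(x_0,\rho_i)$ satisfies \eqref{eq:ground} with inner
radius $\rho_0$, and \eqref{eq:kappa} with the same $\kappa$. Using
Theorem~\ref{thm:sampling}, draw $N=O(I/\veps^2)$ independent samples from the
corresponding distribution, each with accuracy $1/(20IN)$. Estimate
$Z_{i-1}/Z_i$ by the fraction that lands in $B(x_0,\rho_{i-1})$.

All samples can be coupled with exact ones, except with probability $1/20$. For
exact samples, the product of the $I$ estimates has mean $Z_0/Z_I$ and relative
variance at most $(1+2/N)^I-1$. By Chebyshev's inequality, it is within a factor
$1\pm\veps/4$ of its mean with probability at least $9/10$. Dividing the estimate
of $Z_0$ by this product gives $Z_I$ within a factor $1\pm\veps$.
\end{proof}

\appendix
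\section{Polynomials, convex bodies and localization}\label{app}

\paragraph{Polynomials.}
The vector-valued form below follows from the classical one by applying linear
functionals.

\begin{lem}[A.~A.~Markov]\label{lem:markovineq}
A polynomial $f$ of degree at most $\ell$ with values in a normed space satisfies
$\max_{[0,1]}\norm{f'}\le2\ell^2\max_{[0,1]}\norm f$.
\end{lem}

\paragraph{Euclidean convex bodies.}
A \emph{weak membership oracle} for $Q$ with tolerance $\sigma$, given $u$,
correctly asserts either that $d(u,Q)\le\sigma$ or that $B(u,\sigma)\not\subset Q$.

\begin{lem}[{Yudin--Nemirovskii; \cite[Theorems 4.3.2 and 4.4.4]{GLS88}}]\label{lem:gls}
Let $Q\subset\R^n$ be a convex body with $B(a,\rho)\subset Q\subset B(0,1)$, for
known $a$ and $\rho$. Given $|u_0|\le2$ and $\zeta\in(0,1/2)$, a deterministic
algorithm either asserts that $d(u_0,Q)\le\zeta$, or finds a unit vector $g$ with
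$\inner{g,u}\le\inner{g,u_0}+\zeta$ for all $u\in Q$. It takes time
$\poly(n,\log\frac1{\rho\zeta})$ and needs only a weak membership oracle with
tolerance $2^{-\poly(n,\log(1/\rho\zeta))}$.
\end{lem}

\begin{lem}[{Shallow cuts; \cite[\S3.3]{GLS88}}]\label{lem:shallow}
Given an ellipsoid $E\subset\R^n$ and a linear functional $\xi\ne0$, one can
compute in $O(n^2)$ operations a translated ellipsoid that contains
$\{u\in E:\xi(u)\le\frac1{4n}\max_E\xi\}$ and has volume at most
$e^{-\Omega(1/n)}\vol E$.
\end{lem}

\paragraph{Localization.}

\begin{lem}[{\cite[Theorem 1.2]{Kla17}}]\label{lem:needle}
Let $M$ be a complete connected Riemannian manifold of dimension at least two
with $\Ric\ge-k$. Let $f$ be integrable with bounded support and
$\int f\,d\vol=0$. Then $\vol$ is a mixture of measures $\vol_I$ such that, for
almost every $I$, $\int f\,d\vol_I=0$, and $\vol_I$ is either supported on a
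point or has a smooth density $e^{-\Psi}$ with $\Psi''\ge-k$ on a unit-speed
minimizing geodesic.
\end{lem}

\begin{lem}[\cite{LS93}]\label{lem:oned}
Let $\mu$ be a logconcave measure on an interval of length $\ell$, partitioned
into measurable sets $S_1,S_2,S_3$. Then
$\mu(S_3)\ge\ell^{-1}d(S_1,S_2)\min(\mu(S_1),\mu(S_2))$.
\end{lem}

\end{document}
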